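# A short proof of asymptotic normality for the conditional Hill estimator under mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the central limit theorem of Bladt, Glargaard and Henningsen for the kernel Hill estimator of a heavy-tailed time series with a covariate. Monotonicity reduces the estimator to a single sum, and one pointwise inequality supplies the block estimates needed for Lindeberg's theorem. No empirical process theory is used, and $\alpha$-mixing can replace $\beta$-mixing. The limiting variance is that of independent data under a fixed-lag condition which the original proof uses but the original statement omits. A $1$-dependent example shows that the statement is false without such a condition. The functional limit theorems follow with one further maximal inequality.

## 1 Introduction

When the tail index of a heavy-tailed variable depends on a covariate, it can be estimated by weighting the estimator of Hill (1975) with a kernel. Confidence intervals then rest on a central limit theorem, which for time series must allow for dependence in both the response and the covariate.

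Without covariates, there are two established routes to such a theorem. Hsing (1991) compared Hill's estimator directly with sums over deterministic thresholds, and Rootzén, Leadbetter and de Haan (1998) developed the limit theory of such tail array sums under strong mixing. The other route first proves weak convergence of a tail empirical process, as in Drees (2000), Rootzén (2009) and Drees and Rootzén (2010). The use of anti-clustering conditions to control block sums is treated by Kulik, Soulier and Wintenberger (2019) and Kulik and Soulier (2020).

Bladt, Glargaard and Henningsen (2025), henceforth BGH, take the second route for the conditional estimator. Their Theorem 5 is reached through a total variation comparison with independent blocks, a functional central limit theorem based on entropy bounds, Vervaat's lemma, a truncation of the Hill integral, and the computation of the variance of an integrated Gaussian process.

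Here we show that none of these steps is needed. The proof in Appendix A.1 relies only on Potter's bound, the Volkonskii–Rozanov inequality and Lindeberg's theorem. Its plan is that of Hsing (1991), and the random threshold is handled by the inversion argument of Ghosh (1971). Much of the saving comes from the elementary inequality (7). It bounds the block variances, removes the short blocks, controls small shifts of the threshold and gives the Lindeberg condition, directly for unbounded summands. We assume no more than BGH do, and obtain a necessary and sufficient condition for their variance formula.

Two further contributions are close to the present setting. Daouia, Stupfler and Usseglio-Carleve (2023) develop inference for extreme conditional quantiles and expectiles of $\alpha$-mixing data, under a different set of assumptions. Goegebeur and Guillou (2024), as described in BGH, obtain normality of the conditional Hill estimator for a narrower second-order class.

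Section 2 defines the estimators and Section 3 states the limit theorems. Section 4 examines the fixed-lag condition, and Section 5 concludes. The proofs are in Appendices A and B, and Appendix C states the standard results on which they rely.

## 2 The estimators

### 2.1 Notation and setting

The setting is that of BGH. The sequence $\{(X_j,Y_j),\,j\in\mathbb Z\}$ is stationary with values in $\mathbb R\times(0,\infty)$, and has mixing coefficients $\alpha(\cdot)\le\beta(\cdot)$. The density $g$ of $X_0$ is twice continuously differentiable, and $(X_0,X_j)$ has a bounded density for each $j\ge1$. We fix $x$ with $g(x)>0$ and suppose that, for $v$ in a neighbourhood $U$ of $x$,
$$
\overline F^{v}(y)=\Pr(Y_0>y\mid X_0=v)=L^v(y)\,y^{-1/\gamma(v)},
$$
where $\gamma(v)>0$ and $L^v$ is slowly varying.

The kernel $K$ is a bounded probability density on $[-1,1]$, and $h=h_n$ is the bandwidth. The sequence $k=k_n$ satisfies $k\to\infty$ and $k/n\to0$, and $u=u_n$ is the $(1-k/n)$-quantile of $F^x$. As in BGH, we take $\overline F^x(u)=k/n$. We abbreviate
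$$
\gamma=\gamma(x),\qquad \kappa=\int K^2,\qquad N=kh,\qquad K_j=K\Big(\frac{x-X_j}{h}\Big),\qquad Z_j=\frac{Y_j}{u}.
$$

### 2.2 Conditional tail function and conditional Hill estimators

Put
$$
g_n=\frac1{nh}\sum_{j=1}^nK_j,\qquad V_n(s)=\frac1N\sum_{j=1}^nK_j1\{Z_j>s\},\qquad \widetilde T_n(s)=\frac{V_n(s)}{g_n}.
$$
The function $\widetilde T_n$ is non-increasing and right-continuous, and it estimates $T(s)=s^{-1/\gamma}$. The kernel estimator $q$ of the quantile $u$ is characterised by
$$
q\le su\iff \widetilde T_n(s)\le1,\qquad s>0. \tag{1}
$$
The tail function estimator with random level is $\widehat T_n(s)=\widetilde T_n(sq/u)$, and the conditional Hill estimator is
$$
\widehat\gamma_n=\frac nk\,\frac{\sum_{j=1}^nK_j\log_+(Y_j/q)}{\sum_{j=1}^nK_j}=\int_{q/u}^\infty \widetilde T_n(s)\,\frac{\mathrm ds}{s}. \tag{2}
$$
The event $\{g_n=0\}$ has vanishing probability under the conditions below, and we disregard it.

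## 3 Main results

### 3.1 Conditions

We keep the numbering of BGH. For a function $f\ge0$, write
$$
\delta_{n,m}(f)=\frac nN\sum_{j=m}^{r}\mathbb E[K_0K_jf(Z_0)f(Z_j)],
$$
where $r=r_n$ is a sequence of block lengths.

**Condition 1.**

- **1.1** The function $1/\gamma(\cdot)$ is Lipschitz with constant $c_\gamma$.
- **1.2** $h\log u\to0$.
- **1.3** For some $c_L>0$ and $y_0>1$, we have $|\log L^v(y)-\log L^x(y)|\le c_L|v-x|\log y$ whenever $v\in U$ and $y\ge y_0$.
- **1.4** $N\to\infty$.
- **1.5** $g_n\to g(x)$ in probability.
- **1.6** For $s,t>0$ and $j\ge1$, the quantity $\frac nk\Pr(Z_0>s,Z_j>t\mid X_0=x+hw_1,X_j=x+hw_2)$ converges, uniformly in $w_1,w_2\in[-1,1]$, to a finite constant not depending on $j$.

**Condition 2.**

- **2.1** $rN/n\to0$.
- **2.2** $\lim_{m}\limsup_n\delta_{n,m}(1_{(s,\infty)})=0$ for all $s>0$.
- **2.3** There are integers $\ell=\ell_n\to\infty$ with $\ell/r\to0$, $r/n\to0$ and $(n/r)\alpha(\ell)\to0$.
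- **2.4** $\sqrt N\,(g_n-g(x))\to0$ in probability.
- **2.5** $\sqrt N\sup_{s\ge s_0}|\mathbb EV_n(s)-g(x)T(s)|\to0$ for some $s_0\in(0,1)$.
- **2.6** $\lim_{m}\limsup_n\delta_{n,m}(\log_+(\cdot/s))=0$ for all $s>0$.
- **2.7** $\sqrt N\int_1^\infty\{\mathbb EV_n(s)-g(x)T(s)\}\,s^{-1}\mathrm ds\to0$.

BGH impose 2.3 in the stronger form with $\beta$ in place of $\alpha$. They write 2.2 with two levels, which is equivalent by monotonicity. We also refer to the following *fixed-lag condition at level $s$*, which is a consequence of 1.6:
$$
\frac nN\,\mathbb E\big[K_0K_j1\{Z_0>s,\,Z_j>s\}\big]\to0\qquad\text{for each } j\ge1. \tag{3}
$$

### 3.2 Central limit theorems

Let $\psi(s)=(\log s-\gamma)1\{s>1\}$, and define
$$
\sigma^2=\frac{\gamma^2\kappa}{g(x)},\qquad
c_n=\frac{2n}{Ng(x)^2}\sum_{j=1}^r\Big(1-\frac jr\Big)\mathbb E[K_0K_j\psi(Z_0)\psi(Z_j)].
$$

**Theorem 1.** *Assume conditions 1.1–1.4 and Condition 2. Then $c_n=O(1)$ and, for every $t\in\mathbb R$,*
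$$
\mathbb E\,e^{it\sqrt N(\widehat\gamma_n-\gamma)}-e^{-t^2(\sigma^2+c_n)/2}\to0 . \tag{4}
$$
*Consequently,*
$$
\sqrt{k_nh_n}\,\big(\widehat\gamma_n-\gamma(x)\big)\overset d\to \mathrm N\Big(0,\ \frac{\gamma(x)^2}{g(x)}\int K^2\Big) \tag{5}
$$
*if and only if $c_n\to0$. This is the case if (3) holds at level $1$, and in particular under condition 1.6.*

*Remark.* Theorem 5 of BGH asserts (5) under 1.1–1.5 and Condition 2, without listing 1.6. The proof of their covariance lemma (Lemma 6) uses 1.6 when it discards the lags $1,\dots,m-1$. Proposition 2 below shows that (5) can fail under the listed hypotheses alone. Theorem 1 gives (5) in every case covered by those hypotheses in which it is true.

The functional results are not needed for Theorem 1, but they follow from the same lemmas. Set $\widetilde{\mathbb T}_n=\sqrt N(\widetilde T_n-T)$ and $\widehat{\mathbb T}_n=\sqrt N(\widehat T_n-T)$. Let $\mathbb T=\sqrt{\kappa/g(x)}\;\mathbb B\circ T$, where $\mathbb B$ is a standard Brownian motion.

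**Theorem 2.** *Assume conditions 1.1–1.4 and 2.1–2.5, with $\beta$ in place of $\alpha$, and assume (3) at level $s_0$. Then $\sqrt N(q/u-1)\overset d\to\gamma\mathbb T(1)$ and, for every $s_1>s_0$,*
$$
\widetilde{\mathbb T}_n\Longrightarrow\mathbb T\ \text{ in }\ell^\infty[s_0,\infty),\qquad
\widehat{\mathbb T}_n\Longrightarrow\mathbb T-\mathbb T(1)\,T\ \text{ in }\ell^\infty[s_1,\infty).
$$

*Remark.* These limits correspond to Propositions 2 and 3 and Theorem 4 of BGH, since convergence in the uniform norm implies $J_1$ convergence. BGH state the last limit with $s_1=s_0$. We leave a margin because $\widehat T_n(s_0)$ may involve levels below $s_0u$, which 2.5 does not control. Any $s_1\in(s_0,1)$ is itself an admissible value of $s_0$ in 2.5.

## 4 Verification of the fixed-lag condition

Conditions 2.2 and 2.6 restrict only large lags. At a fixed lag, the bounded joint density makes it unlikely that both covariates fall in the window, but this may cease to be unlikely given an extreme response. Either of two assumptions rules this out.

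**Proposition 1.** *Suppose $h\to0$. If condition 1.6 holds, or if $h=o(k/n)$, then (3) holds at every level $s>0$.*

Some assumption of this kind is needed.

**Proposition 2.** *There is a $1$-dependent sequence as in Section 2.1, with a choice of $x,K,k,h,r,\ell$, which satisfies 1.1–1.5 and Condition 2, even with $\beta$ in place of $\alpha$, and for which*
$$
\sqrt N(\widehat\gamma_n-\gamma)\overset d\to \mathrm N\big(0,\tfrac32\sigma^2\big).
$$

## 5 Conclusion and outlook

To first order, the conditional Hill estimator is a sum of the variables $K_j\psi(Z_j)$. Its asymptotic normality is therefore a scalar problem, for which strong mixing is enough. The serial term $c_n$ disappears unless nearby extremes tend to share nearly the same covariate value. For data of that kind, confidence intervals would call for an estimator of $c_n$, which we leave to future work.

## Appendix A: Proofs of main results from Section 3

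Bounds are asserted for all large $n$, and $C$ denotes a constant that may change from line to line. Let $\mu$ be the measure on $(0,\infty)$ with $\mu(s,\infty)=T(s)$.

We use the envelope $\phi(s)=\log_+(es/s_0)$ for Theorem 1 and $\phi=1_{(s_0,\infty)}$ for Theorem 2. In both cases $\phi\ge1_{(s_0,\infty)}$, and $\delta_{n,m}=\delta_{n,m}(\phi)$ satisfies $\lim_m\limsup_n\delta_{n,m}=0$, by 2.6 or 2.2 respectively. Lemmas 1–3 hold under the hypotheses of either theorem.

### A.1 Proof of Theorem 1 (Hill CLT)

**Lemma 1.** *Let $p>0$. Suppose that $f$ vanishes on some interval $(0,a]$, has finitely many discontinuities, and is bounded in absolute value by a polynomial in $\log_+$. Then*
$$
\frac nN\,\mathbb E[K_0^pf(Z_0)]\to g(x)\int K^p\int f\,\mathrm d\mu .
$$

*Proof.* For $s\ge a$,
$$
\frac nN\,\mathbb E[K_0^p1\{Z_0>s\}]=\frac{\overline F^x(su)}{\overline F^x(u)}\int_{-1}^1K^p(w)\,g(x-hw)\,\frac{\overline F^{x-hw}(su)}{\overline F^x(su)}\,\mathrm dw .
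$$
By 1.1 and 1.3, the last ratio lies between $(su)^{-\lambda h}$ and $(su)^{\lambda h}$, where $\lambda=c_\gamma+c_L$. By 1.2, $h\to0$ and $u^h\to1$. So the expression tends to $g(x)T(s)\int K^p$, and by Potter's bound it is at most $Cs^{-1/(2\gamma)}$. The finite measures $\frac nN\mathbb E[K_0^p1\{Z_0\in\cdot\}]$ on $(a,\infty)$ therefore converge weakly to $g(x)(\int K^p)\,\mu$, and $f$ is uniformly integrable with respect to them. ∎

Given a function $f$, put $\xi_j=N^{-1/2}K_jf(Z_j)$ and $\mathbb G_nf=\sum_{j=1}^n(\xi_j-\mathbb E\xi_j)$, and let
$$
v_n(f)=\frac nr\,\mathbb E(\xi_1+\dots+\xi_r)^2=n\mathbb E\xi_0^2+2n\sum_{j=1}^r\Big(1-\frac jr\Big)\mathbb E[\xi_0\xi_j]. \tag{6}
$$

**Lemma 2.** *Let $f=f_n$ be measurable functions with $|f|\le C\phi$.*

*(a) We have $v_n(f)=O(1)$ and $\mathbb Ee^{it\mathbb G_nf}-e^{-t^2v_n(f)/2}\to0$ for all $t$. In particular, $\mathbb G_nf$ is tight.*

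*(b) If $n\mathbb E\xi_0^2\to0$, then $\mathbb G_nf\to0$ in probability.*

*(c) If (3) holds at level $s$ and $f$ vanishes on $(0,s]$, then $v_n(f)-n\mathbb E\xi_0^2\to0$.*

*Proof.* We may assume $|f|\le\phi$, so that $|\xi_j|\le D_j:=N^{-1/2}K_j\phi(Z_j)$. By Lemma 1, $n\mathbb ED_0^p=O(N^{1-p/2})$ for $p=1,2,3$.

Let $J$ be a set of at most $r$ consecutive integers, and let $m\ge1$. Using $2|\xi_i\xi_j|\le\xi_i^2+\xi_j^2$ for the pairs with $|i-j|<m$, we get
$$
\Big(\sum_{j\in J}\xi_j\Big)^2\le2m\sum_{j\in J}\xi_j^2+R_J,\qquad R_J=\sum_{i,j\in J,\ |i-j|\ge m}D_iD_j , \tag{7}
$$
and $\mathbb ER_J\le2|J|\delta_{n,m}/n$ by stationarity.

*Second moments.* Taking expectations in (7) gives
$$
\mathbb E\Big(\sum_{j\in J}\xi_j\Big)^2\le\frac{2|J|}n\big(m\,n\mathbb E\xi_0^2+\delta_{n,m}\big). \tag{8}
$$
For a fixed large $m$, this is at most $C|J|/n$, so $v_n(f)=O(1)$. If $n\mathbb E\xi_0^2\to0$, letting $n\to\infty$ and then $m\to\infty$ shows that $v_n(f)\to0$. Thus (b) follows from (a).

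*Lindeberg condition.* Let $J=\{1,\dots,r\}$, $S=\sum_{j\in J}D_j$ and $\varepsilon>0$. Apply (7) with $f=\phi$, and use $2mD_j^2\le\varepsilon D_j/2+2m^2D_j^3/\varepsilon$. This yields
$$
S^2\le\frac{\varepsilon S}2+\frac{2m^2}{\varepsilon}\sum_{j\in J}D_j^3+R_J .
$$
On $\{S>\varepsilon\}$, the first term on the right is at most $S^2/2$. Hence
$$
\frac nr\,\mathbb E[S^21\{S>\varepsilon\}]\le\frac{4m^2}\varepsilon\,n\mathbb ED_0^3+4\delta_{n,m}.
$$
Letting $n\to\infty$ and then $m\to\infty$, we obtain
$$
\frac nr\,\mathbb E[S^21\{S>\varepsilon\}]\to0. \tag{9}
$$
The centred block sum $\overline S=\sum_{j\in J}(\xi_j-\mathbb E\xi_j)$ satisfies $|\overline S|\le S+\mathbb ES$, and $\mathbb ES\to0$ by (8). So $\overline S^21\{|\overline S|>2\varepsilon\}\le4S^21\{S>\varepsilon\}$, and (9) holds with $|\overline S|$ in place of $S$.

*Blocks.* Cut $\{1,\dots,n\}$ into $b=\lfloor n/(r+\ell)\rfloor$ long blocks of length $r$, each followed by a short block of length $\ell$, and a remainder of length less than $2r$. By (8), the remainder contributes to $\mathbb G_nf$ a term of variance $O(r/n)\to0$.

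Consider the sum over the long blocks and the sum over the short blocks separately. By the Volkonskii–Rozanov inequality, making the blocks independent changes the characteristic function of either sum by at most $16b\alpha(\ell)\to0$. Independent short blocks have total variance at most $Cb\ell/n\to0$, so the short blocks are negligible. Independent long blocks satisfy the Lindeberg condition by the previous step, and by 2.1 their total variance is
$$
\frac{br}n\,v_n(f)-b(r\mathbb E\xi_0)^2=\frac{br}n\,v_n(f)+O(rN/n)=v_n(f)+o(1).
$$
Lindeberg's theorem, applied along subsequences on which $v_n(f)$ converges, proves (a).

*Fixed lags.* In (c), for each fixed $j\ge1$, two applications of the Cauchy–Schwarz inequality give
$$
\big(n\mathbb E|\xi_0\xi_j|\big)^2\le\frac nN\mathbb E[K_0K_j1\{Z_0>s,Z_j>s\}]\cdot\frac nN\mathbb E[K_0^2\phi(Z_0)^4]\to0 .
$$
The lags $j\ge m$ contribute at most $2\delta_{n,m}$ to (6) in absolute value. This proves (c). ∎

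We turn to the random threshold. Since $g_n\widetilde{\mathbb T}_n=\sqrt N(V_n-g_nT)$, conditions 2.4 and 2.5 give
$$
\sup_{s\ge s_0}\big|g_n\widetilde{\mathbb T}_n(s)-\mathbb G_n1_{(s,\infty)}\big|=o_{\Pr}(1). \tag{10}
$$
In particular, $A_n:=\widetilde{\mathbb T}_n(1)$ is tight.

**Lemma 3.** *We have $\tau_n:=\sqrt N\log(q/u)=\gamma A_n+o_{\Pr}(1)$.*

*Proof.* Fix $z\in\mathbb R$, and put $s_n=e^{z/\sqrt N}$ and $f=1_{(s_n,\infty)}-1_{(1,\infty)}$. For each small $\eta>0$ we eventually have $|f|\le1_{(1-\eta,1+\eta]}$, so $n\mathbb E\xi_0^2\to0$ by Lemma 1. Lemma 2(b) and (10) now give $\widetilde{\mathbb T}_n(s_n)=A_n+o_{\Pr}(1)$, that is,
$$
\gamma\sqrt N\,\big(\widetilde T_n(s_n)-1\big)=\gamma A_n-z+o_{\Pr}(1).
$$
By (1), the left side is non-positive exactly when $\tau_n\le z$. So, for each $\varepsilon>0$, the events
$$
\{\tau_n\le z,\ \gamma A_n\ge z+\varepsilon\}\qquad\text{and}\qquad\{\tau_n>z,\ \gamma A_n\le z-\varepsilon\}
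$$
have vanishing probability. If $|\gamma A_n|\le M$ and $|\tau_n-\gamma A_n|>2\varepsilon$, then one of them occurs for one of the finitely many $z\in\varepsilon\mathbb Z$ with $|z|\le M+2\varepsilon$. The claim follows from the tightness of $A_n$. ∎

*Proof of Theorem 1.* By (2),
$$
\sqrt N(\widehat\gamma_n-\gamma)=\int_1^\infty\widetilde{\mathbb T}_n(s)\frac{\mathrm ds}s-\sqrt N\int_1^{q/u}\widetilde T_n(s)\frac{\mathrm ds}s .
$$
By 2.4 and 2.7, the first integral is $\{\mathbb G_n\log_++o_{\Pr}(1)\}/g_n$. For $s$ strictly between $1$ and $q/u$, monotonicity and (1) place $\widetilde T_n(s)$ between $\widetilde T_n(1)$ and $1$. The subtracted term therefore differs from $\tau_n$ by at most $|\tau_nA_n|/\sqrt N=o_{\Pr}(1)$. Since $\psi=\log_+-\gamma1_{(1,\infty)}$, Lemma 3, (10) and the tightness in Lemma 2(a) yield
$$
\sqrt N(\widehat\gamma_n-\gamma)=\frac{\mathbb G_n\psi}{g(x)}+o_{\Pr}(1).
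$$

Now $|\psi|\le(1+\gamma)\phi$. Also $\int\psi^2\,\mathrm d\mu=\gamma^2$, because this is the variance of an exponential law with mean $\gamma$. By (6) and Lemma 1,
$$
v_n(\psi)/g(x)^2=\sigma^2+c_n+o(1).
$$
Lemma 2(a) gives $c_n=O(1)$ and (4). Hence (5) is equivalent to $c_n\to0$. Under (3) at level $1$, Lemma 2(c) gives $c_n\to0$, and Proposition 1 covers condition 1.6. ∎

### A.2 Proof of Theorem 2 (Functional CLT)

Here $\phi=1_{(s_0,\infty)}$. Entropy bounds are replaced by the following inequality. A version of it, proved by essentially the same randomisation, is Lemma 14 of Ahmed, Foo and Leder (2026).

**Lemma 4.** *Let $H_1,\dots,H_b$ be the distribution functions of independent random measures on an interval $I$, with bounded total masses $H_i^*$. Then*
$$
\mathbb E\sup_{s\in I}\Big|\sum_i\big(H_i(s)-\mathbb EH_i(s)\big)\Big|^4\le96\Big\{\Big(\sum_i\mathbb EH_i^{*2}\Big)^2+\sum_i\mathbb EH_i^{*4}\Big\}.
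$$

*Proof.* Given the $H_i$, draw independent points $\theta_i$ with distribution functions $H_i/H_i^*$, arbitrarily if $H_i^*=0$. Let $\epsilon_i$ be independent random signs, independent of everything else. By symmetrisation and then Jensen's inequality, the left side is at most
$$
16\,\mathbb E\sup_s\Big|\sum_i\epsilon_iH_i(s)\Big|^4\le16\,\mathbb E\sup_s\Big|\sum_i\epsilon_iH_i^*1\{\theta_i\le s\}\Big|^4 .
$$
Condition on the $H_i$ and $\theta_i$, and sort the indices by $\theta_i$. The last sums are then partial sums of independent symmetric variables. Lévy's inequality bounds the right side by
$$
32\,\mathbb E\Big(\sum_i\epsilon_iH_i^*\Big)^4\le96\,\mathbb E\Big(\sum_iH_i^{*2}\Big)^2 ,
$$
and independence of the $H_i^*$ finishes the proof. ∎

*Proof of Theorem 2.* By Lemma 1, Lemma 2(a),(c) and the Cramér–Wold device, the finite-dimensional distributions of $s\mapsto\mathbb G_n1_{(s,\infty)}$, $s\ge s_0$, converge to those of $g(x)\mathbb T$.

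Split $(s_0,\infty)$ into $M$ intervals $I=(a,a']$ of equal $\mu$-measure, the last one unbounded. We claim that, for every $\varepsilon>0$,
$$
\limsup_n\Pr\Big(\max_I\sup_{s\in I}|\mathbb G_n1_{(a,s]}|>\varepsilon\Big)\le\frac{C}{M\varepsilon^4}, \tag{11}
$$
with $C$ not depending on $M$ or $\varepsilon$.

Cut $\{1,\dots,n\}$ into consecutive blocks $J_i$ of length $r$, the last possibly shorter. It suffices to treat the odd and the even blocks separately. Each family has at most $n/r$ members, and $(n/r)\beta(r)\to0$, so Eberlein's inequality allows us to take them independent. Put
$$
S_i=\sum_{j\in J_i}D_j,\qquad H_i(s)=1\{S_i\le1\}\sum_{j\in J_i}D_j1\{a<Z_j\le s\},\quad s\in I .
$$
Inserting the factors $1\{S_i\le1\}$ changes the centred sum, uniformly in $s$ and $I$, by a variable of mean at most $2\sum_i\mathbb E[S_i1\{S_i>1\}]$. This tends to zero by (9).

Lemmas 1 and 2(c) give
$$
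\sum_i\mathbb EH_i^{*2}\le v_n(1_I)\to g(x)\kappa T(s_0)/M .
$$
Moreover, $H_i^{*4}\le\eta^2S_i^2+S_i^21\{S_i>\eta\}$ for every $\eta>0$, so $\sum_i\mathbb EH_i^{*4}\to0$ by (8) and (9). The bound in Lemma 4 is thus at most $C/M^2+o(1)$. Markov's inequality and a union bound over the $M$ intervals prove (11).

The partition criterion of Appendix C and (10) now give $\widetilde{\mathbb T}_n\Longrightarrow\mathbb T$, and Lemma 3 gives the limit of $\sqrt N(q/u-1)$. Finally,
$$
\widehat{\mathbb T}_n(s)=\widetilde{\mathbb T}_n(sq/u)+T(s)\sqrt N\big\{(q/u)^{-1/\gamma}-1\big\}.
$$
For fixed $M$, with probability tending to one, $s$ and $sq/u$ lie in the same or in adjacent intervals $I$ for all $s\ge s_1$. By (10) and (11), the first term is therefore $\widetilde{\mathbb T}_n(s)+o_{\Pr}(1)$, uniformly in $s\ge s_1$. By Lemma 3, the second is $-T(s)\widetilde{\mathbb T}_n(1)+o_{\Pr}(1)$, again uniformly. The continuous mapping theorem completes the proof. ∎

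## Appendix B: Proofs of results from Section 4

*Proof of Proposition 1.* The bounded joint density gives $\mathbb E[K_0K_j]=O(h^2)$, so the expression in (3) is always $O(nh/k)$. Under 1.6, conditioning on $(X_0,X_j)$ gains a further factor $O(k/n)$, and the expression is $O(h)$. ∎

*Proof of Proposition 2.* Take mutually independent variables $B_j,P_j,W_j$, $j\in\mathbb Z$. Here $B_j$ is Bernoulli$(1/2)$, $\Pr(P_j>y)=1/y$ for $y\ge1$, and $W_j$ is standard normal. Let $E_j=\{B_{j-1}=0,\,B_j=1\}$, so that $E_{j-1}$ and $E_j$ are disjoint. Define
$$
(X_j,Y_j)=\begin{cases}\Big(\sqrt{1-1/P_{j-1}}\;W_{j-1}+W_j/\sqrt{P_{j-1}},\ \ P_{j-1}\Big)&\text{on }E_j,\\[4pt](W_j,P_j)&\text{otherwise.}\end{cases}
$$
On $E_j$ the previous response is repeated, and if it is large the covariate barely moves.

The sequence is stationary and $1$-dependent. Given all the $B_j$ and $P_j$, the variable $X_0$ is standard normal, and $(X_0,X_1)$ has a Gaussian density bounded by $\sqrt{P_0}/(2\pi)$. Since $\mathbb E\sqrt{P_0}<\infty$, the joint densities are bounded. Also, $Y_0$ is standard Pareto and independent of $X_0$, so $\gamma(\cdot)\equiv1$.

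Choose $x=0$, $K=\frac121_{[-1,1]}$ and
$$
k=\lfloor n^{1/2}\rfloor,\qquad h=n^{-1/5},\qquad r=\lfloor n^{1/4}\rfloor,\qquad\ell=\lfloor n^{1/8}\rfloor .
$$
Then $u=n/k$ and $N\sim n^{3/10}$. The conditions are checked as follows.

- Conditions 1.1–1.4, 2.1 and 2.3 are immediate, since $\beta(2)=0$.
- For $m\ge2$, independence and Lemma 1 make the sums in 2.2 and 2.6 of order $rN/n\to0$.
- We have $\mathbb Eg_n=g(0)+O(h^2)$, $\operatorname{var}g_n=O(1/(nh))$, and $\mathbb EV_n(s)=\mathbb Eg_n/s$ for $s\ge1/u$. As $\sqrt Nh^2\to0$ and $N/(nh)\to0$, conditions 1.5, 2.4, 2.5 and 2.7 follow.

It remains to compute $c_n$. Because $\mathbb E\psi(P_1/u)=0$, the only contribution comes from lag $1$ on the event $E_1$, which has probability $1/4$. On that event, $X_0=W_0$ and $Z_0=Z_1=P_0/u$. Since $h\sqrt u\to\infty$, dominated convergence gives, uniformly in $y>u$,
$$
\frac1h\,\mathbb E[K_0K_1\mid E_1,P_0=y]=\int K(w)\,\mathbb EK\Big(w\sqrt{1-1/y}+\frac{W_1}{h\sqrt y}\Big)\,g(hw)\,\mathrm dw\to g(0)\kappa .
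$$
Together with $\mathbb E\psi(P_0/u)^2=k/n$, this yields
$$
c_n\to\frac2{g(0)^2}\cdot\frac{g(0)\kappa}4=\frac{\sigma^2}2 .
$$
The result follows from (4). ∎

## Appendix C: Background on classical inequalities and limit theorems

The proof of Theorem 1 uses the following three facts.

**Potter's bound** (Bingham, Goldie and Teugels, 1987, Theorem 1.5.6). Let $\overline F$ be regularly varying with index $-1/\gamma$, and let $a,\eta>0$. There is a constant $C$ such that $\overline F(su)/\overline F(u)\le Cs^{-1/\gamma+\eta}$ for all $s\ge a$ and all large $u$.

**Volkonskii–Rozanov inequality** (Volkonskii and Rozanov, 1959). Let $\zeta_1,\dots,\zeta_b$ be complex variables of modulus at most one, measurable with respect to successive blocks of the sequence separated by gaps of length at least $\ell$. Then $|\mathbb E\prod_i\zeta_i-\prod_i\mathbb E\zeta_i|\le16(b-1)\alpha(\ell)$.

**Lindeberg's theorem** (van der Vaart, 1998, Proposition 2.27). Let $\zeta_{n,i}$ be centred real variables, independent within each row. If $\sum_i\mathbb E\zeta_{n,i}^2\to v\in[0,\infty)$ and $\sum_i\mathbb E[\zeta_{n,i}^21\{|\zeta_{n,i}|>\varepsilon\}]\to0$ for all $\varepsilon>0$, then $\sum_i\zeta_{n,i}\overset d\to \mathrm N(0,v)$.

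The proof of Theorem 2 also uses the following.

**Eberlein's inequality** (Eberlein, 1984). The joint law of $b$ blocks separated by gaps of length at least $r$ is within total variation distance $(b-1)\beta(r)$ of the product of their laws.

**Symmetrisation and Lévy's inequality** (van der Vaart and Wellner, 1996, Lemma 2.3.6 and Proposition A.1.2). For independent processes $H_i$ and independent random signs $\epsilon_i$, we have $\mathbb E\|\sum_i(H_i-\mathbb EH_i)\|_\infty^4\le16\,\mathbb E\|\sum_i\epsilon_iH_i\|_\infty^4$. The partial sums $\Sigma_1,\dots,\Sigma_b$ of independent symmetric variables satisfy $\Pr(\max_i|\Sigma_i|>t)\le2\Pr(|\Sigma_b|>t)$.

**Partition criterion** (van der Vaart, 1998, Theorem 18.14). Suppose that processes with bounded paths have convergent finite-dimensional distributions. Suppose also that, for all $\varepsilon,\eta>0$, the index set has a finite partition such that, for large $n$, the oscillation on some cell exceeds $\varepsilon$ with probability at most $\eta$. Then the processes converge weakly in $\ell^\infty$ to a tight limit.
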